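# A short proof of the classification of irreducible quasifinite modules over map Virasoro algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Savage classified the irreducible quasifinite modules over $\mathrm{Vir}\otimes A$, where $A$ is a finitely generated commutative algebra. We give a short proof using only linear algebra and the Poincaré–Birkhoff–Witt (PBW) theorem to reduce the problem to $A=\mathbb C$. Mathieu's theorem for that case is invoked once, at the end. The main idea is to let $\operatorname{ad}(d_0\otimes f)$ act on the linear maps between two weight spaces. If the weight multiplicities are bounded, this operator has short Jordan blocks and few eigenvalues. These two facts rule out nilpotents and nontrivial idempotents in the quotient of $A$ that acts faithfully.

## 1. Introduction

### 1.1. The theorem

We work over $\mathbb C$. The Virasoro algebra $\mathrm{Vir}$ has basis $c$, $d_n$ $(n\in\mathbb Z)$, where $c$ is central and
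$$[d_m,d_n]=(n-m)d_{m+n}+\delta_{m,-n}\frac{m^3-m}{12}\,c .$$
Let $A$ be a commutative associative unital algebra, and let $L=\mathrm{Vir}\otimes A$, with $[u\otimes f,u'\otimes g]=[u,u']\otimes fg$. Write $d_j(f)=d_j\otimes f$ and $d_j=d_j(1)$. Then $L=\bigoplus_j L_j$, where $L_j=d_j\otimes A$ for $j\ne0$ and $L_0=(\mathbb Cd_0+\mathbb Cc)\otimes A$. Put $L_\pm=\bigoplus_{j>0}L_{\pm j}$.

An $L$-module is *quasifinite* if $d_0$ acts diagonalizably with finite-dimensional eigenspaces, called weight spaces. It is *bounded* if, moreover, their dimensions are bounded. It is a *highest* (resp. *lowest*) *weight module* if it is generated by a weight vector killed by $L_+$ (resp. $L_-$).

Let $\mathfrak m$ be an ideal with $A/\mathfrak m=\mathbb C$. The pullback to $L$ of a module over $\mathrm{Vir}\otimes A/\mathfrak m^n$ is a *single point generalized evaluation module*. For $n=1$ it is a *single point evaluation module*.

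The $\mathrm{Vir}$-modules of the *intermediate series* are the nontrivial irreducible subquotients of the modules with basis $(v_k)_{k\in\mathbb Z}$ and action $d_jv_k=(a+k+bj)v_{k+j}$, $cv_k=0$, where $a,b\in\mathbb C$.

**Theorem A** (Savage [S, Theorem 5.5]). *Let $A$ be finitely generated. Every irreducible quasifinite $(\mathrm{Vir}\otimes A)$-module is one of the following:*

* *(a) a single point evaluation module corresponding to a $\mathrm{Vir}$-module of the intermediate series;*
* *(b) a finite tensor product of single point generalized evaluation modules corresponding to irreducible highest weight modules;*
* *(c) a finite tensor product of single point generalized evaluation modules corresponding to irreducible lowest weight modules.*

*In particular, it is a tensor product of single point generalized evaluation modules.*

Like the earlier proofs, ours takes the case $A=\mathbb C$ as known.

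**Mathieu's theorem** [M, Theorem 1]. *Every irreducible quasifinite $\mathrm{Vir}$-module is a highest weight module, a lowest weight module, or a module of the intermediate series.*

### 1.2. Earlier proofs

Guo, Lu and Zhao [GLZ] proved Theorem A for $A=\mathbb C[t^{\pm1}]$, and Savage extended their method to finitely generated $A$. Besides Mathieu's theorem, Savage's proof quotes three results about infinite-dimensional Lie algebras:

* the Martin–Piard decomposition theorem for quasifinite $\mathrm{Vir}$-modules [MP2, Theorem 3.4];
* the unboundedness of nontrivial highest weight $\mathrm{Vir}$-modules [MP1, Corollary III.3];
* Mathieu's criterion for a module to have a highest weight [M, Lemma 1.6].

The longest part of the proof treats bounded modules [S, §4].

Cai, Lü and Wang [CLW] studied a larger class of map superalgebras. They shortened the reduction to bounded, highest weight and lowest weight modules to a dimension count and a quoted lemma [CLW, Lemma 2.7, Theorem 2.8]. For bounded modules they use the covers of Billig and Futorny [BF], and they quote Savage's result [S, Theorem 4.7] as an input. The recent work [CDS] on a related loop algebra also uses covers and quotes the classification in [GLZ]. The simplest earlier proof of Theorem A that I know is therefore [CLW, §2] followed by [S, §§4–5].

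### 1.3. What is new

The contribution is the proof. The whole reduction to $A=\mathbb C$ (Propositions 2, 3 and 4) is proved without quoting any result on representations of $\mathrm{Vir}$.

| Step | Earlier proof | This paper |
|---|---|---|
| Unbounded modules have a highest or lowest weight | Dimension count and a quoted lemma | The same count, with a short direct proof of the lemma |
| Bounded modules: no nilpotents | A PBW filtration lemma, a four-step proposition and a corollary [S, 4.4–4.6] | One Leibniz identity, used twice |
| Bounded modules: only one point | A bigrading, Mathieu's theorem and [MP1] | $M+1$ eigenvalues cannot occur in dimension at most $M$ |
| Highest weight modules | An induction and a quoted theorem on tensor products | Uniqueness of the irreducible module with a given highest weight |

The second and third rows are the main simplifications. Finite generation is used only in Proposition 2. Section 7, which is not needed for Theorem A, removes that hypothesis.

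Several ideas are borrowed. The division into cases, the ideals $I_j$, and their use in Step 3 of §4 and in §5 come from [GLZ] and [S]. The dimension count is the one in [CLW]. Lemma 1 is a version of [M, Lemma 1.6], and its proof uses heights in the spirit of [R] and [MZ]. Identity (3) is the one behind the Kleinecke–Shirokov theorem [K].

## 2. Preliminaries

Throughout, $V$ is an irreducible quasifinite $L$-module. Fix an eigenvalue $\lambda$ of $d_0$ on $V$, and let $V_n$ be the eigenspace for $\lambda+n$. Then $V_0\ne0$ and $L_jV_n\subseteq V_{n+j}$, so $V=\bigoplus_{n\in\mathbb Z}V_n$ by irreducibility. The automorphism $d_j\mapsto-d_{-j}$, $c\mapsto-c$ of $\mathrm{Vir}$ interchanges highest and lowest weight modules.

We use four elementary facts.

**(P1)** *An ideal of $L$ that kills a nonzero vector of $V$ kills $V$.* Indeed, the vectors it kills form a submodule.

**(P2)** *The set $\operatorname{Ann}V=\{f\in A:(\mathrm{Vir}\otimes f)V=0\}$ is an ideal of $A$. If $d_k(f)V=0$ for some $k$, then $f\in\operatorname{Ann}V$.* The first claim holds because $[\mathrm{Vir},\mathrm{Vir}]=\mathrm{Vir}$. For the second, $\{u:(u\otimes f)V=0\}$ is an ideal of $\mathrm{Vir}$, and the only proper ideals of $\mathrm{Vir}$ are $0$ and $\mathbb Cc$.

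**(P3)** *For $j\neq0$, the set $I_j=\{f\in A:d_j(f)V_0=0\}$ is an ideal of codimension at most $\dim V_0\cdot\dim V_j$.* It is the kernel of a linear map $A\to\operatorname{Hom}(V_0,V_j)$. It is an ideal because $d_0(g)$ preserves $V_0$ and
$$[d_0(g),d_j(f)]=j\,d_j(fg).\tag{1}$$

**(P4)** *The brackets $[d_1,d_{-1}]=-2d_0$ and $[d_2,d_{-2}]=-4d_0+c/2$ span $\mathbb Cd_0+\mathbb Cc$.*

## 3. Highest weight, lowest weight, or bounded

Call $v\in V$ *smooth* if, for each $f\in A$, we have $d_k(f)v=0$ for all large $k$. The bound on $k$ may depend on $f$.

**Lemma 1.** *If $V$ contains a nonzero smooth vector, then $V$ is a highest weight module.*

*Proof.* For $k>|j|$ we have $[d_k(f),d_j(g)]=(j-k)d_{k+j}(fg)$. So the smooth vectors form a submodule, and every vector is smooth. Each $V_n$ is finite-dimensional, so $d_kV_n=0$ for all large $k$. By (1), $L_kV_n=[L_0,d_k]V_n=0$ for all large $k$.

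Suppose $V$ is not a highest weight module. Then $L_+$ kills no nonzero weight vector $w$, so each such $w$ has a *height*
$$h(w)=\max\{k\ge1:L_kw\ne0\}.$$
Vectors of distinct heights are linearly independent: apply $L_k$ to a linear relation, where $k$ is the largest height occurring in it. For $k>h(w)$ we have
$$d_k(f)\,d_{-1}w=-(k+1)\,d_{k-1}(f)w .$$
Hence $d_{-1}w\neq0$ and $h(d_{-1}w)=h(w)+1$.

Choose a weight vector $w_0$ of least possible height $p$, say $w_0\in V_n$. Choose $x\in L_p$ with $w_1:=xw_0\ne0$. For $k>p$ we have $L_kw_1\subseteq L_{k+p}w_0=0$, so $h(w_1)=p$ by minimality. Repeating this gives $w_i\in V_{n+ip}$ of height $p$ for every $i\geq0$.

The vectors $d_{-1}^{\,ip}w_i$ all lie in $V_n$ and have the distinct heights $(i+1)p$. This contradicts $\dim V_n<\infty$. ∎

**Proposition 2.** *If $A$ is finitely generated, then $V$ is a highest weight module, a lowest weight module, or bounded.*

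*Proof.* Let $a_1,\dots,a_r$ generate $A$. For $n\ge1$ consider the map
$$V_{-n}\to V_1\oplus V_0^{\,r+1},\qquad v\mapsto\big(d_{n+1}v,\ d_nv,\ d_n(a_1)v,\dots,d_n(a_r)v\big).$$
Let $v$ be in its kernel. Iterated brackets of $d_n$ and $d_{n+1}$ give nonzero multiples of $d_{in+j(n+1)}$ for all $i,j\ge1$. So $d_kv=0$ for all large $k$. Since
$$[d_n(a_i),d_k(f)]=(k-n)\,d_{k+n}(a_if)\qquad(k>0),$$
induction on degree shows that each monomial $f$ in the $a_i$ satisfies $d_k(f)v=0$ for all large $k$. Thus $v$ is smooth.

If $V$ is not a highest weight module, the map is injective by Lemma 1. Hence
$$\dim V_{-n}\le\dim V_1+(r+1)\dim V_0\qquad(n\ge1).$$
Symmetrically, if $V$ is not a lowest weight module, then $\dim V_n$ is bounded for $n\ge1$. ∎

## 4. Bounded modules

**Proposition 3.** *If $V$ is bounded and nontrivial, then $A/\operatorname{Ann}V=\mathbb C$. That is, $V$ is a single point evaluation module.*

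*Proof.* Replace $A$ by $A/\operatorname{Ann}V$. Then $A\neq0$ and $\operatorname{Ann}V=0$, and we must show that $A=\mathbb C$. Fix $M$ such that
$$\dim\operatorname{Hom}(V_n,V_m)\le M\qquad\text{for all }n,m.$$
Products of elements of $L$ are taken in $\operatorname{End}V$. For $y\in L_0$, the map $\operatorname{ad}y:u\mapsto yu-uy$ also acts on each $\operatorname{Hom}(V_n,V_m)$, compatibly with restricting operators to $V_n$. For any $y\in\operatorname{End}V$, the binomial formula gives
$$y^M=0\quad\Longrightarrow\quad(\operatorname{ad}y)^{2M}=0\ \text{ on }\operatorname{End}V.\tag{2}$$

**Step 1: $A$ has no nonzero nilpotents.** It suffices to show that $\varepsilon^2=0$ implies $\varepsilon=0$. The ideal $\mathfrak a=\mathrm{Vir}\otimes\varepsilon A$ is abelian. So $(\operatorname{ad}y)^2L=0$ for $y\in\mathfrak a$, and the Leibniz rule gives, for $x_1,\dots,x_k\in L$,
$$(\operatorname{ad}y)^k(x_1\cdots x_k)=k!\,[y,x_1]\cdots[y,x_k],\qquad(\operatorname{ad}y)^{k+1}(x_1\cdots x_k)=0.\tag{3}$$

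First take $y=d_0(\varepsilon)$, $k=M$, and $x_i=d_{j_i}(f_i)$ with $j_i\ne0$. The restriction of $x_1\cdots x_M$ to $V_n$ lies in $\operatorname{Hom}(V_n,V_{n+j_1+\dots+j_M})$ and is killed by a power of $\operatorname{ad}y$. That space has dimension at most $M$, so the restriction is already killed by $(\operatorname{ad}y)^M$. As $n$ is arbitrary, (1) and (3) give
$$d_{j_1}(\varepsilon f_1)\cdots d_{j_M}(\varepsilon f_M)=0\qquad(j_i\ne0,\ f_i\in A).\tag{4}$$
A longest nonzero product of such operators, possibly the empty product, has its image killed by all of them. Hence, for some $n$,
$$Z=\{v\in V_n: d_j(\varepsilon f)v=0\text{ for all }j\ne0,\ f\in A\}\neq0 .$$

Next take $y=d_j(\varepsilon f)$ with $j\neq0$, $k=2M$, and all $x_i=d_{-j}$. By (4), $y^M=0$. So (2) and (3) show that $[d_j(\varepsilon f),d_{-j}]$ acts nilpotently on $V$. By (P4), these elements span $\mathfrak a\cap L_0$. Since $\mathfrak a$ is abelian, they commute and preserve the finite-dimensional space $Z$. They therefore kill a common nonzero vector of $Z$.

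That vector is killed by all of $\mathfrak a$. By (P1), $\varepsilon\in\operatorname{Ann}V=0$.

**Step 2: the only idempotents of $A$ are $0$ and $1$.** Let $e^2=e$. Then $L$ is the direct sum of the commuting ideals $L'=\mathrm{Vir}\otimes eA$ and $L''=\mathrm{Vir}\otimes(1-e)A$. Put $x=d_1(e)$ and $y=d_1(1-e)$. By (1),
$$[d_0(e),\,x^ky^{M-k}]=k\,x^ky^{M-k}\qquad(0\le k\le M).$$
The operator $\operatorname{ad}d_0(e)$ has at most $M$ eigenvalues on $\operatorname{Hom}(V_n,V_{n+M})$. So, for each $n$, one of these $M+1$ monomials vanishes on $V_n$. Each of them divides $x^My^M$, and hence $x^My^M=0$.

Since $L'$ and $L''$ commute, $U(L'')\,y^MV$ is an $L$-submodule killed by $x^M$. It is $0$ or $V$, so $y^M=0$ or $x^M=0$. Replacing $e$ by $1-e$ if necessary, assume $x^M=0$. By (2),
$$(2M)!\;d_{2M+2}(e)=(\operatorname{ad}x)^{2M}d_2(e)$$
acts as zero on $V$. By (P2), $e=0$.

**Step 3: $A$ is finite-dimensional.** By (P3), $\dim A/I_j\le M$ for all $j\ne0$. So it suffices to show that every $f\in I_1\cap I_2\cap I_{-1}\cap I_{-2}$ is zero.

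Induction using
$$[d_{\pm1}(f),d_{\pm j}(f^j)]=\pm(j-1)\,d_{\pm(j+1)}(f^{j+1})\qquad(j\ge2)$$
gives $f^{|j|}\in I_j$ for all $j\neq0$. Thus $f$ is nilpotent in the algebra $A/I_j$, which has dimension at most $M$. Hence $f^M\in I_j$ for all $j\ne0$.

It follows that $V_0$ is killed by all $d_j(f^Mg)$ with $j\neq0$ and $g\in A$, and so also by their brackets. By (P4), it is killed by the ideal $\mathrm{Vir}\otimes f^{2M}A$. Now (P1) gives $f^{2M}=0$, and Step 1 gives $f=0$.

By Steps 1 and 3, $A$ is a finite product of copies of $\mathbb C$. By Step 2 there is only one copy. ∎

## 5. Highest weight modules

Recall the standard consequence of the PBW theorem. For each linear form $\varphi$ on $L_0$ there is, up to isomorphism, exactly one irreducible $L$-module $V(\varphi)$ containing a vector $v\ne0$ with $L_+v=0$ and $xv=\varphi(x)v$ for $x\in L_0$. It is the quotient of the Verma module by its unique maximal proper submodule.

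Its top weight space is $\mathbb Cv$. The only vectors killed by $L_+$ are the multiples of $v$, since such a vector of lower weight would generate a proper submodule.

**Proposition 4.** *If $V$ is a highest weight module, then it is of type* (b).

*Proof.* By the PBW theorem, $V$ has a top weight space, which we take as $V_0$. The abelian algebra $L_0$ has a common eigenvector $v$ in this finite-dimensional space. So $V\cong V(\varphi)$ for some $\varphi$.

By (P3), the ideal $J=I_{-1}\cap I_{-2}$ has finite codimension. For $f\in J$ and $j=1,2$, both $d_j$ and $d_{-j}(f)$ kill $v$, and hence so does their bracket. By (P4), $\varphi$ vanishes on $(\mathbb Cd_0+\mathbb Cc)\otimes J$. If $J=A$, then $V$ is the trivial module, which is of type (b).

Otherwise write $A/J=A_1\times\dots\times A_s$ as a product of finite-dimensional local algebras. Each $A_i$ is a quotient of some $A/\mathfrak m_i^{\,n}$ with $A/\mathfrak m_i=\mathbb C$. The form $\varphi$ induces a form $\varphi_i$ on $(\mathbb Cd_0+\mathbb Cc)\otimes A_i$. Let $W_i$ be the irreducible highest weight $(\mathrm{Vir}\otimes A_i)$-module attached to $\varphi_i$, with top vector $w_i$. It is quasifinite because $A_i$ is finite-dimensional.

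The algebra $L$ acts on $T=W_1\otimes\dots\otimes W_s$ through its quotient $\bigoplus_i\mathrm{Vir}\otimes A_i$, and $T$ is of type (b). The vector $w=w_1\otimes\dots\otimes w_s$ generates $T$, is killed by $L_+$, and has $L_0$-character $\varphi$.

The vectors of $T$ killed by the positive part of $\mathrm{Vir}\otimes A_i$ form the subspace $W_1\otimes\dots\otimes\mathbb Cw_i\otimes\dots\otimes W_s$. So the vectors killed by $L_+$ form the line $\mathbb Cw$. Every nonzero submodule of $T$ has a top weight space, which $L_+$ kills, and therefore contains $w$. Thus $T$ is irreducible, and $T\cong V(\varphi)\cong V$. ∎

## 6. Proof of Theorem A

If $V$ is a highest or lowest weight module, it is of type (b) or (c), by Proposition 4 and symmetry.

Otherwise $V$ is nontrivial, and it is bounded by Proposition 2. By Proposition 3, it is the single point evaluation module of an irreducible quasifinite $\mathrm{Vir}$-module. That module is neither a highest nor a lowest weight module, so by Mathieu's theorem it belongs to the intermediate series. Hence $V$ is of type (a). ∎

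## 7. Complement: finite generation is unnecessary

This section uses one further published fact: *a nontrivial irreducible highest weight $\mathrm{Vir}$-module is not bounded* [MP1, Corollary III.3].

**Theorem B.** *Theorem A holds for every commutative associative unital $\mathbb C$-algebra $A$, with the trivial module counted as the empty tensor product.*

*Proof.* Only Proposition 2 used finite generation. By symmetry and Lemma 1, it suffices to find a nonzero smooth vector when $\dim V_{-n}$ is unbounded for $n\geq1$.

For $f\in A$ put
$$S_f=\{w\in V: d_kw=d_k(f)w=0\text{ for all large }k\}.$$
This is a $\mathrm{Vir}$-submodule of $V$ contained in $S_1$. As in Proposition 2, it contains every vector killed by $d_n$, $d_{n+1}$ and $d_n(f)$, for any $n\ge1$. Therefore
$$\dim\,(V/S_f)_{-n}\le\dim V_1+2\dim V_0\qquad(n\ge1).\tag{5}$$
In particular, $S_1\cap V_{-n}\neq0$ for infinitely many $n$. So $S_1$ contains a weight vector $v$ with $d_0v\ne0$.

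Suppose $v\notin S_f$ for some $f$. The $\mathrm{Vir}$-module generated by $v$ in $S_1/S_f$ has an irreducible quotient $X$. The image of $v$ in $X$ is nonzero, smooth, and of nonzero weight. By Lemma 1 for $A=\mathbb C$, the module $X$ is a nontrivial highest weight module. By (5) it is then bounded, contradicting the quoted fact.

Hence $v\in S_f$ for every $f$, which means that $v$ is smooth. ∎

## References

Numbered statements in [CLW] and [S] refer to the arXiv versions.

[BF] Y. Billig, V. Futorny, *Classification of irreducible representations of Lie algebra of vector fields on a torus*, J. Reine Angew. Math. 720 (2016), 199–216.

[CDS] H. Chen, X. Dai, Y. Su, *Classification of simple Harish-Chandra modules over the loop mirror Heisenberg–Virasoro algebra*, arXiv:2608.30187.

[CLW] Y. Cai, R. Lü, Y. Wang, *Classification of simple Harish-Chandra modules for map (super)algebras related to the Virasoro algebra*, J. Algebra 570 (2021), 397–415. Preprint version: *Weight modules for map (super)algebra related to the Virasoro algebra*, arXiv:2007.02582.

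[GLZ] X. Guo, R. Lu, K. Zhao, *Simple Harish-Chandra modules, intermediate series modules, and Verma modules over the loop-Virasoro algebra*, Forum Math. 23 (2011), 1029–1052; arXiv:0801.4217.

[K] D. C. Kleinecke, *On operator commutators*, Proc. Amer. Math. Soc. 8 (1957), 535–536.

[M] O. Mathieu, *Classification of Harish-Chandra modules over the Virasoro Lie algebra*, Invent. Math. 107 (1992), 225–234.

[MP1] C. Martin, A. Piard, *Indecomposable modules over the Virasoro Lie algebra and a conjecture of V. Kac*, Comm. Math. Phys. 137 (1991), 109–132.

[MP2] C. Martin, A. Piard, *Nonbounded indecomposable admissible modules over the Virasoro algebra*, Lett. Math. Phys. 23 (1991), 319–324.

[MZ] V. Mazorchuk, K. Zhao, *Simple Virasoro modules which are locally finite over a positive part*, Selecta Math. (N.S.) 20 (2014), 839–854; arXiv:1205.5937.

[R] A. N. Rudakov, *Irreducible representations of infinite-dimensional Lie algebras of Cartan type*, Izv. Akad. Nauk SSSR Ser. Mat. 38 (1974), 835–866.

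[S] A. Savage, *Classification of irreducible quasifinite modules over map Virasoro algebras*, Transform. Groups 17 (2012), 547–570; arXiv:1107.4365.
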